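\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{subsubsection}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EOp}{\mathtt{E}}
\newcommand{\COp}{\mathtt{C}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\mx}{\mathrm{max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\size}{size}

\title[Iterated bar complexes of optimal size]{Iterated bar complexes of optimal size\\and\\the homology of $E_n$-algebras}
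\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse proved that the $n$-fold bar complex computes the homology of algebras over an $E_n$-operad. This complex contains $n^{r-1}$ copies of the $r$th tensor power of the algebra. We prove that, in characteristic $p$, it is naturally homotopy equivalent to a complex of the same form whose part of arity $r$ has the size of $1+o(1)$ copies. This is asymptotically optimal. Over the integers we obtain the size $e^{o(r)}$, and we show that no polynomial bound holds. Our complexes compute the homology and the cohomology of $E_n$-algebras with arbitrary coefficients.

The proof rests on two results about symmetric groups in characteristic $p$: the non-projective part of the Lie module is exponentially small, and a typical simple module is almost free over any fixed $p$-subgroup.
\end{abstract}

\maketitle

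\part*{Introduction}

The bar construction of a commutative algebra is again commutative, and so it can be iterated. Fresse showed in~\cite{F} that the $n$-fold iterate $B^n(A)$ still makes sense when $A$ is only an algebra over an $E_n$-operad, and that it computes the $E_n$-homology of~$A$. His complex has the form
\begin{equation*}
\Sigma^{-n}B^n(A)=\Bigl(\bigoplus_{r\geq1}K(r)\otimes_{\Sigma_r}A^{\otimes r},\ \partial\Bigr),
\end{equation*}
where $K(r)$ is a complex of free $\Sigma_r$-modules with $n^{r-1}$ generators. The purpose of this paper is to find out how small a complex of this form can be.

\medskip
We allow any complex $N(r)$ of projective $\Sigma_r$-modules in place of $K(r)$, and we call the resulting object a \emph{model} (see~\S\ref{Models}). Its \emph{size} in arity $r$ is the number
\begin{equation*}
\size N(r)=\frac{\operatorname{rank}N(r)}{r!}.
\end{equation*}
For a free complex, this is the number of copies of $A^{\otimes r}$. The homology of $K(r)$ has rank $r!$, so every model has size at least $1$. In characteristic zero the bound is attained, by the Koszul complex of the Gerstenhaber operad~\cite{GJ}. In characteristic $p$ it cannot be attained for $r\geq p$, because the homology of $K(r)$ contains a one dimensional, hence non-projective, module. We prove that it is attained in the limit. Thus the exponential growth of the iterated bar complex can be removed entirely.

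\medskip
The theorem of~\cite{F} has been developed in several directions. Livernet and Richter~\cite{LR} interpreted it in terms of functor homology. Basterra and Mandell~\cite{BM} and Francis~\cite{Fra} proved homotopical versions for ring spectra. The closest work to ours is that of Fresse and Ziegenhagen~\cite{FZ}, who added coefficients to the complex $B^n(A)$ when $A$ is commutative and the coefficients form a symmetric bimodule. None of these works reduces the size of the complex, and we know of no earlier subexponential bound in positive characteristic. We also treat all $E_n$-algebras and all coefficients. This last extension uses a standard kind of induction on the arity, and it does not give closed formulas like those of~\cite{FZ}.

\medskip
The substance of the paper lies in modular representation theory. We first show that the non-projective part of the Lie module $\Lie(r)$ is exponentially small, and so is its projective resolution. Bryant, Lim and Tan~\cite{BLT}, following Erdmann and Tan~\cite{ET}, proved that this part has negligible dimension when $r$ is not a power of $p$. Our estimate includes the powers of $p$. It uses the fixed points of partition complexes, determined by Arone, Dwyer and Lesh~\cite{ADL} and by Arone and Brantner~\cite{AB}.

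We combine this estimate with the block decomposition of the tensor algebra, due to Li, Lei and Wu~\cite{LLW} after Selick and Wu~\cite{SW}, to bound the size by a constant. To bring this constant down to $1$, we prove that a typical simple $\Sigma_r$-module is almost free over a fixed $p$-subgroup.

\section*{Plan}
After fixing conventions, we show in~\S\ref{Construction} that the problem only depends on the homotopy type of the complexes $K(r)$, and we deal with coefficients. The estimates for symmetric groups occupy~\S\S\ref{Norms}--\ref{Typical}. We apply them in characteristic $p$ in~\S\ref{Local} and over the integers in~\S\ref{Integral}. The afterword concerns the case $n=\infty$ and the questions which we leave open.

\section*{Main theorems}
We fix an integer $n\geq2$.

\begin{mainthm}\label{ThmA}
Over $\ZZ_{(p)}$, and hence over every field of characteristic $p$, there is a model $N$ such that
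\begin{equation*}
\lim_{r\to\infty}\size N(r)=1.
\end{equation*}
Every model has size at least $1$ in every arity $r\geq1$.
\end{mainthm}

\begin{mainthm}\label{ThmB}
Over $\ZZ$, and hence over every commutative ring, there is a model $N$ such that $\size N(r)=e^{o(r)}$. The size of any model over $\ZZ$ is at least the number of partitions of $r$ into powers of $2$, which grows faster than any polynomial.
\end{mainthm}

\begin{mainthm}\label{ThmC}
Let $N$ be a model over a commutative ring. The complex $N(A)=(\bigoplus_rN(r)\otimes_{\Sigma_r}A^{\otimes r},\partial)$ is naturally chain homotopy equivalent to $\Sigma^{-n}B^n(A)$, for every $E_n$-algebra $A$. If $A$ is cofibrant as a dg-module, then $A$ has a natural quasi-free cofibrant replacement generated by $N(A)$. For every representation $M$ of $A$, we then have natural twisted differentials such that
\begin{equation*}
H^{E_n}_*(A;M)=H_*(M\otimes N(A),\partial_M),\qquad
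H_{E_n}^*(A;M)=H^*(\Hom(N(A),M),\partial_M).
\end{equation*}
\end{mainthm}

\part*{Conventions and background}

\subsubsection{Operads and modules}
We use the language of~\cite{F,Fbook}, over a commutative ring $\kk$. The composition product of $\Sigma_*$-modules is denoted by $\circ$, and its unit by $I$. Their tensor product is given by
\begin{equation*}
(M\otimes N)(r)=\bigoplus_{a+b=r}\Ind_{\Sigma_a\times\Sigma_b}^{\Sigma_r}M(a)\boxtimes N(b),
\end{equation*}
and its unit is denoted by $\mathbf 1$. We write $N_{<r}$ for the part of $N$ of arity less than $r$, and $\COp(N)$ for the free unital commutative algebra on $N$. The shift $C[d]$ raises homological degrees by $d$.

The operad $\EOp$ is the $n$th layer of the Barratt--Eccles operad, and an $E_n$-algebra is an algebra over $\EOp$. Any other $E_n$-operad covered by~\cite[\S5.1]{F} would do, provided that it is non-negatively graded and satisfies $\EOp(1)=\kk$.

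\subsubsection{The iterated bar module}\label{Recollections}
Regard $I$ as a trivial commutative algebra and set $K=\Sigma^{-n}B^n(I)$. Let $L(r)=\Lie(r)^\vee\otimes\sgn$. We use the following results.
\begin{enumerate}
\item[(B1)] The complex $K(r)$ is free over $\kk\Sigma_r$, with $n^{r-1}$ generators in degrees $r-1,\dots,n(r-1)$ \cite[Proposition 2.8]{F}.
\item[(B2)] The functor $\Sigma^{-n}B^n$ is represented by a quasi-free right $\EOp$-module $(K\circ\EOp,\partial)$ such that $\partial K(r)\subset K_{<r}\circ\EOp$. Its augmentation to $I$ is a weak equivalence \cite[Proposition 8.7, Theorem 8.21]{F}.
\item[(B3)] The shuffle algebra $T=\mathbf 1\oplus B(I)$ is a commutative Hopf algebra, and $T(j)$ is a regular representation. Its module of indecomposables is $\mathcal L=\bigoplus_{j\geq1}L(j)[j]$, and $T$ has a filtration with associated graded object $\COp(\mathcal L)$. The iterated suspension induces an algebra isomorphism
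\[\COp(\mathcal L[n-1])\simeq H_*(\mathbf 1\oplus B^n(I))\]
\cite[Fact 6.7, Proposition 6.12]{F}. In particular, $H_*(K(r))$ is a free $\kk$-module of rank $r!$.
\end{enumerate}

\subsubsection{Models}\label{Models}
Let $N$ be a $\Sigma_*$-module such that $N(0)=0$, $N(1)=\kk$, and each $N(r)$ is a non-negatively graded complex of finitely generated projective $\kk\Sigma_r$-modules. A \emph{model} is such a module $N$ together with a twisting homomorphism $\partial$ of the right $\EOp$-module $N\circ\EOp$, such that $\partial N(r)\subset N_{<r}\circ\EOp$ and the augmentation $(N\circ\EOp,\partial)\to I$ is a weak equivalence. The functor associated to this right module is the complex $N(A)$ of Theorem~\ref{ThmC}. Assertion (B2) says that $K$ is a model.

\part*{The construction of complexes}

\section{Models and cofibrant replacements}\label{Construction}
In this section the ground ring is arbitrary. The filtration by the arity of generators shows that a model is a cofibrant right $\EOp$-module. Hence any two models are homotopy equivalent as right modules.

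\begin{prop}\label{Recognition}
A $\Sigma_*$-module $N$ as in~\S\ref{Models} underlies a model if and only if $N(r)$ is equivariantly homotopy equivalent to $K(r)$ for every $r$.
\end{prop}

\begin{proof}
For the necessity, apply $-\circ_{\EOp}I$ to a homotopy equivalence of right modules.

Conversely, choose equivalences $\phi_0:N(r)\to K(r)$, with the identity for $r=1$. Suppose that $\partial$ is defined on $N_{<r}$, together with a morphism
\[\phi:(N_{<r}\circ\EOp,\partial)\to(K_{<r}\circ\EOp,\partial)\]
which agrees with $\phi_0$ modulo generators of lower arity. The filtration by the arity of generators shows that $\phi$ is a weak equivalence. Since $N(r)$ is a bounded below complex of projectives, the chain map $\partial\phi_0:N(r)[-1]\to(K_{<r}\circ\EOp)(r)$ lifts through $\phi$ up to homotopy. The lifting defines $\partial$ on $N(r)$. The homotopy, added to $\phi_0$, extends $\phi$ to $N(r)$. In the limit we get a weak equivalence $(N\circ\EOp,\partial)\to(K\circ\EOp,\partial)$.
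\end{proof}

Together with (B3), this proves the lower bound in Theorem~\ref{ThmA}.

\begin{prop}\label{Bimodule}
For any model $N$, there is a quasi-free bimodule $W=(\EOp\circ N\circ\EOp,d)$ such that $dN(r)\subset N(r)\oplus\EOp\circ N_{<r}\circ\EOp$ and $I\circ_{\EOp}W=(N\circ\EOp,\partial)$, together with a weak equivalence of bimodules $\epsilon:W\to\EOp$.
\end{prop}

\begin{proof}
Define $\epsilon$ by the identity on $N(1)$ and by zero on $N(r)$ for $r\geq2$. Write $P=(N\circ\EOp,\partial)$, and let $q:W\to P$ be the projection. Suppose that $d$ is defined on $N_{<r}$, where $r\geq2$, so that $q$ and $\epsilon$ are chain maps. Let $W'$ and $P'$ be the subobjects generated by $N_{<r}$.

The kernel $D$ of $q:W'(r)\to P'(r)$ is filtered by the arity $s$ of the left factor. The subquotients are the complexes $\EOp(s)\otimes_{\Sigma_s}P^{\otimes s}(r)$, for $2\leq s\leq r$. The group $\Sigma_s$ permutes the summands of $P^{\otimes s}(r)$ freely. If $s<r$, then each summand has an acyclic factor $P(j)$ with $j\geq2$. The term $s=r$ is the subcomplex $\EOp(r)$, on which $\epsilon$ is the identity. Hence $\epsilon:D\to\EOp(r)$ is a surjective weak equivalence, and so is
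\[(q,\epsilon):W'(r)\to P'(r)\oplus\EOp(r).\]
We lift the chain map $(\partial,0)$, defined on $N(r)[-1]$, through this morphism. This defines $d$ on $N(r)$. Finally $W(r)/D=P(r)$ is acyclic, so that $\epsilon:W(r)\to\EOp(r)$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
The first assertion follows from the homotopy equivalence of $N$ and $K$ as models.

The right module $W$ is quasi-free on the $\Sigma_*$-projective object $\EOp\circ N$, and the arity filtration shows that it is cofibrant. By~\cite[Theorem 15.1.A]{Fbook}, the morphism $\epsilon$ induces a weak equivalence $W\circ_{\EOp}A\to A$ when $A$ is cofibrant as a dg-module. Its source is the quasi-free algebra $(\EOp(N(A)),d)$. This algebra is cofibrant, because it is obtained by attaching the cofibrant dg-modules $N(r)\otimes_{\Sigma_r}A^{\otimes r}$ one after the other.

Homology and cohomology with coefficients are defined by the K\"ahler differentials and the derivations of a cofibrant replacement~\cite[\S13]{Fbook}. For our quasi-free algebra, these complexes have the underlying modules $M\otimes N(A)$ and $\Hom(N(A),M)$.
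\end{proof}

\part*{Estimates for symmetric groups}

In \S\S\ref{Norms}--\ref{Local}, the ground ring is an algebraic closure $\FF$ of $\FF_p$. Modules over finite groups are finite dimensional. Recall that projective and injective modules coincide, and that a complex is \emph{perfect} when it is quasi-isomorphic to a bounded complex of projectives.

\section{The size of minimal resolutions}\label{Norms}

\subsubsection{Two norms}\label{TwoNorms}
Let $G$ be a finite group. Let $S_G$ be the semisimple module with the same composition factors as $\FF G$. A simple module $D$ occurs $\dim P(D)$ times in $S_G$, where $P(D)$ is its projective cover. The numbers
\[w(D)=\dim D\cdot\dim P(D)/|G|\]
define a probability measure on the simple modules. For a projective module $P$, set
\begin{equation*}
|P|^{\av}=\frac{\dim P}{|G|},\qquad|P|^{\mx}=\max_{D\text{ simple}}\frac{\dim\Hom_G(P,D)}{\dim D}.
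\end{equation*}
The module $P$ is a direct sum of $\lceil|P|^{\mx}\rceil$ summands of $\FF G$. We omit the superscript in statements which hold for both norms.

Let $C$ be a bounded below complex with minimal projective resolution $P_*$. We set $\pi_i(C)=|P_i|$ and $\pi(C)=\sum_i\pi_i(C)t^i$, where $0<t<1$ is a parameter. By minimality,
\begin{equation*}
\pi_i^{\av}(C)=\frac{\dim\Ext^i_G(C,S_G)}{|G|},\qquad
\pi_i^{\mx}(C)=\max_D\frac{\dim\Ext^i_G(C,D)}{\dim D}.
\end{equation*}
We use the following immediate rules throughout.
\begin{enumerate}
\item The series $\pi$ is subadditive in exact triangles and does not increase when we pass to a direct summand. It is bounded by $\sum_i|P'_i|t^i$ for any projective resolution $P'_*$. Twisting by a one dimensional character does not change it.
\item We have $\pi(\Ind_H^GC)\leq\pi(C)$ and $\pi(C\boxtimes C')\leq\pi(C)\pi(C')$.
\item If $[G:H]$ is prime to $p$, then $\pi(C)\leq\pi(C|_H)$, because $C$ is a summand of $\Ind_H^GC$.
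\end{enumerate}

\subsubsection{Projective summands}\label{Summands}
For a subgroup $Q\subset G$, let $\nu_Q(M)$ be the dimension of a complement to a maximal projective summand of $M|_Q$. A projective summand of the associated graded object of a filtered module is also a summand of that module. Hence $\nu_Q$ is subadditive in exact sequences. In particular, for $Q\subset H\subset G$,
\begin{equation}\label{Monotone}
\nu_Q(S_G)/|G|\leq\nu_Q(S_H)/|H|.
\end{equation}

\medskip
Let $\FF_{\Sigma_a}$ be the trivial $\Sigma_a$-module, and set
\[f(y)=\sum_{a\geq0}\pi(\FF_{\Sigma_a})\,y^a=1+y+\cdots.\]

\begin{lemm}\label{Wreath}
Let $X$ be a projective resolution of a $\Sigma_j$-module $M$. Write $X$ as a direct sum of modules $X_\alpha$ of degree $i_\alpha$, and set $y_\alpha=|X_\alpha|t^{i_\alpha}$. Regard $M^{\otimes a}$ as a module over $\Sigma_j\wr\Sigma_a$. We have, coefficientwise in $y$,
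\begin{equation*}
\sum_a\pi(M^{\otimes a})\,y^a\leq\prod_\alpha f(y_\alpha y).
\end{equation*}
\end{lemm}

\begin{proof}
The complex $X^{\otimes a}$ resolves $M^{\otimes a}$. Up to sign characters, its terms are sums of modules induced from $\boxtimes_\alpha X_\alpha^{\otimes a_\alpha}$, over the subgroups $\prod_\alpha\Sigma_j\wr\Sigma_{a_\alpha}$, where $\sum a_\alpha=a$. It is therefore enough to show that $\pi(X_\alpha^{\otimes a})\leq|X_\alpha|^a\pi(\FF_{\Sigma_a})$.

If $P_*$ is the minimal resolution of $\FF_{\Sigma_a}$, then $X_\alpha^{\otimes a}\otimes P_*$ is a projective resolution of $X_\alpha^{\otimes a}$. We have $|X_\alpha^{\otimes a}\otimes P_i|\leq|X_\alpha|^a|P_i|$. For the first norm, this is a count of dimensions. For the second, use
\[\Hom_{\Sigma_j\wr\Sigma_a}(X_\alpha^{\otimes a}\otimes P_i,D)=\Hom_{\Sigma_a}\bigl(P_i,\Hom_{\Sigma_j^a}(X_\alpha^{\otimes a},D)\bigr).\qedhere\]
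\end{proof}

\begin{lemm}\label{Trivial}\hspace*{2mm}
\begin{enumerate}
\item There is a number $\rho>1$, independent of $t$, such that $f^{\av}(y)<\infty$ for $0\leq y<\rho$.
\item For $y_0<1$, we have $\log f^{\mx}(y)\leq Cy$ on $[0,y_0]$, where $C$ depends on $y_0$ and $t$ but not on $p$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $q$ be a power of $p$. For $b<q$, the subgroup $(\Sigma_q\wr\Sigma_a)\times\Sigma_b$ has index prime to $p$ in $\Sigma_{qa+b}$. We apply Lemma~\ref{Wreath} to the minimal resolution $X$ of $\FF_{\Sigma_q}$ and obtain
\begin{equation}\label{Recursion}
f(y)\leq\Bigl(\sum_{b<q}\pi(\FF_{\Sigma_b})y^b\Bigr)\prod_\alpha f(y_\alpha y^q).
\end{equation}

(1) A Sylow subgroup of $\Sigma_a$ has order at most $p^a$. The spectral sequences of a central series bound the Poincar\'e series of its cohomology by $(1-t)^{-a}$. Hence $\pi^{\av}(\FF_{\Sigma_a})\leq(1-t)^{-a}$, and $f^{\av}$ has a radius of convergence $R>0$.

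Take $q=p^2$ and take the $X_\alpha$ indecomposable. Since $\Sigma_q$ is not a $p$-group, we have $|X_\alpha|^{\av}\leq\beta$ for some $\beta<1$ which only depends on $p$. Moreover $\sum_\alpha y_\alpha=\pi^{\av}(\FF_{\Sigma_q})$ is finite. Thus the right-hand side of~\eqref{Recursion} converges when $\beta y^q<R$. This gives $R^q\geq R/\beta$, so we can take $\rho=\beta^{-1/(q-1)}$.

(2) Take $q=p$, and take for the $X_\alpha$ the terms of $X$. Restriction to the cyclic group of order $p$ shows that they have norm at most $1$. Hence
\[f^{\mx}(y)\leq(1-y)^{-1}\prod_{i\geq0}f^{\mx}(t^iy^p)\]
coefficientwise. We iterate this inequality and use $-\log(1-z)\leq z/(1-y)$ for $z\leq y$. We get
\[\log f^{\mx}(y)\leq(1-y)^{-1}\sum_{k\geq0}y^{2^k}(1-t)^{-k}.\qedhere\]
\end{proof}

\section{The Lie module is almost projective}\label{LieSection}
When $p^l$ divides $r$, we write $V_l\subset\Sigma_r$ for an elementary abelian subgroup of rank $l$ which acts freely on the $r$ letters. It is unique up to conjugacy. We set $\lambda=\log_2r$, so that $l\leq\lambda$.

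We first show that a typical simple module is almost free over $V_l$. Then we build the Lie module from a small number of modules induced from these subgroups.

\begin{lemm}\label{FreeSubgroups}
There are constants $C$ and $c<1$, depending only on $p$, such that $\nu_{V_l}(S_{\Sigma_r})\leq Cc^r\,r!$ for all $r$ and $l$.
\end{lemm}

\begin{proof}
Let $V=V_l$, $q=p^3$ and $a=\lfloor r/q\rfloor$. If $|V|\leq q$, set $V'=V$ and divide the letters into $a$ blocks of size $q$ and a remainder, all stable under $V$. Otherwise, choose a subgroup $V'\subset V$ of order $q$ and take its $a$ orbits as blocks. Let $\Gamma$ be the Young subgroup of this partition and let $H=\Gamma V$. Then $\Gamma$ is normal in $H$, we have $\Gamma\cap V=V'$, and $V/V'$ permutes the blocks freely.

Call a simple $\Gamma$-module $D$ \emph{generic} if its isomorphism class has a trivial stabilizer in $V/V'$. Under the measure $w$, the tensor factors of $D$ are independent. Let $\gamma<1$ be the largest weight of a simple $\Sigma_q$-module. A given non-trivial element of $V/V'$ fixes $D$ with probability at most $\gamma^{a/2}$. So $D$ is non-generic with probability at most $r\gamma^{a/2}$.

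If $D$ is generic, then $\Ind_\Gamma^HD$ is simple, and its restriction to $V$ is $\Ind_{V'}^VD$. Since $S_H$ is the semisimplification of $\Ind_\Gamma^HS_\Gamma$, inequality~\eqref{Monotone} gives
\begin{equation*}
\frac{\nu_V(S_{\Sigma_r})}{r!}\leq\frac{\nu_V(S_H)}{|H|}\leq r\gamma^{a/2}+\frac{\nu_{V'}(S_\Gamma)}{|\Gamma|}.
\end{equation*}

As a $V'$-module, $S_\Gamma$ has the tensor factor $U^{\otimes a}$, where $U=S_{\Sigma_q}|_{V'}$. The module $U$ is faithful, because $\Sigma_q$ has no non-trivial normal $p$-subgroup. Hence some power $U^{\otimes a_0}$ has a free summand~\cite[\S7, Theorem 1]{Al}. The tensor product of a free module with any module is free, so the non-free fraction of $U^{\otimes a}$ decreases exponentially with $a$. Only finitely many pairs $(V',U)$ occur, and the lemma follows.
\end{proof}

\subsubsection{Partition complexes}\label{Partition}
Let $\Pi_r$ be the poset of proper non-trivial partitions of $r$ letters. Its reduced homology is $L(r)$, in degree $r-3$ \cite{Fpart}. We use the following result of~\cite{ADL} and~\cite[\S1]{AB}. For a non-trivial $p$-subgroup $E\subset\Sigma_r$, the fixed poset $\Pi_r^E$ is contractible unless $E$ is conjugate to some $V_l$. If $r=mp^l$, then the normalizer of $V_l$ is $V_l^m\rtimes(\GL_l\times\Sigma_m)$, where $\GL_l=\GL_l(\FF_p)$. The reduced homology of $\Pi_r^{V_l}$ is concentrated in degree $m+l-3$. As a module over the normalizer, it is induced from the module $\St_l\boxtimes L(m)$ of $(V_l\rtimes\GL_l)\times\Sigma_m$. Here $\St_l$ is the Steinberg module, which is a summand of $\FF\GL_l$.

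Call \emph{cell} any object $\Ind_{V_l}^{\Sigma_r}\FF[d]$ of the derived category with $l\geq0$ and $0\leq d\leq r+1$. The \emph{cost} $\kappa(C)$ of an object $C$ is the least number of cells from which one can build, by successive extensions, an object having $C$ as a direct summand. The cost is subadditive in extensions. Set $C_r=L(r)[r-1]$.

\begin{lemm}\label{Cost}
We have $\kappa(C_r)\leq\exp(C\log^3r)$, for an absolute constant $C$.
\end{lemm}

\begin{proof}
We have $\kappa(C_1)=1$. Let $r\geq2$ and let $\kappa'$ be the maximum of $\kappa(C_m)$ for $m\leq r/2$. We represent $C_r$ by the augmented chain complex $\widetilde C_*(\Pi_r)[2]$. As in the usual normalizer decomposition~\cite[Chapter X]{Br}, we form the total complex
\begin{equation*}
Y=\bigoplus_{E_0<\dots<E_s}\widetilde C_*(\Pi_r^{E_s})[s+2],
\end{equation*}
where the sum ranges over the chains of non-trivial elementary abelian $p$-subgroups of $\Sigma_r$. Let $Z$ be the cone of the augmentation $Y\to C_r$.

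Filter $Z$ by the dimension of simplices of $\Pi_r$, including the empty simplex. Each subquotient is a sum of complexes induced from stabilizers $\Gamma$. Up to a shift, the complex attached to $\Gamma$ is the augmented chain complex of the poset of non-trivial elementary abelian $p$-subgroups of $\Gamma$. That complex is perfect~\cite{We}. Hence $Z$ is perfect.

\emph{The cost of $Y$.} Filter $Y$ by $s$. Only the chains ending in a conjugate of some $V_l$ contribute. For each $l$, they form $2^{l-1}$ orbits, which correspond to the standard parabolic subgroups $P\subset\GL_l$. So there are at most $r$ orbits in all. By~\S\ref{Partition} and the Mackey formula, such an orbit contributes
\begin{equation*}
\Ind_{(V_l\rtimes P)\times\Sigma_m}^{\Sigma_r}(\St_l\boxtimes C_m)[l+s],\qquad r=mp^l,\quad0\leq s<l.
\end{equation*}
The module $\St_l$ is a summand of at most $p^{l^2}\leq r^\lambda$ copies of $\Ind_{V_l}^{V_l\rtimes P}\FF$. A cell of $\Sigma_m$ induced from $V_{l'}$ then produces cells induced from $V_l\times V_{l'}=V_{l+l'}$. Their shifts are at most $(m+1)+(2l-1)\leq r+1$. Hence $\kappa(Y)\leq r^{\lambda+1}\kappa'$. The same description shows that the homology of $Y$ lies in degrees $0,\dots,r$.

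\emph{The cost of $Z$.} The homology of $Z$ lies in degrees $0,\dots,r+1$, and so does its minimal complex, since $Z$ is perfect. The restriction of $L(r)$ to $\Sigma_{r-1}$ is the regular module. Therefore the complex with terms $L(r)\otimes(\FF^r)^{\otimes(i+1)}$ is a free resolution of $L(r)$, with $r^i$ generators in degree $i$. Moreover $\dim H^i(V_l;D)\leq(i+1)^l\dim D$. For $i\leq r+1$, we deduce
\begin{equation*}
\pi_i^{\mx}(Z)\leq\pi^{\mx}_i(C_r)+\pi^{\mx}_{i-1}(Y)\leq r^2+(r+1)^\lambda\kappa(Y).
\end{equation*}
Free modules of rank one are cells. Hence $\kappa(Z)\leq(r+2)\bigl(1+r^2+(r+1)^\lambda\kappa(Y)\bigr)$.

Altogether, $\kappa(C_r)\leq\kappa(Y)+\kappa(Z)\leq r^{C'\lambda}\kappa'$ for an absolute constant $C'$. The lemma follows by induction.
\end{proof}

\begin{thm}\label{LieThm}
Let $\Lambda(r)$ denote either $L(r)$ or its dual, and let $M(r)$ be a complement to a maximal projective summand of $\Lambda(r)$. Fix $0<t<1$.
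\begin{enumerate}
\item We have $\pi^{\av}(M(r))\leq Cc^r$, for constants $C$ and $c<1$ which depend on $p$ and $t$. In particular, $\dim M(r)\leq Cc^r\,r!$.
\item We have $\pi^{\mx}(\Lambda(r))\leq C\exp(C\log^3r)$, for a constant $C$ which only depends on $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{Cost} and duality, $\Lambda(r)$ is a summand of an extension of $\kappa(C_r)$ objects $\Ind_{V_l}^{\Sigma_r}\FF[e]$ with $|e|\leq r+1$. This gives
\[\pi_i^{\mx}(\Lambda(r))\leq\kappa(C_r)(i+r+2)^\lambda.\]
Since $\sum_it^i(i+r+2)^\lambda\leq C\exp(C\log^2r)$, assertion (2) follows.

For (1), we use Tate cohomology. The module $M(r)$ has no projective summand. Therefore $\Ext^i(M(r),D)=\widehat{\Ext}{}^i(\Lambda(r),D)$ for every semisimple $D$ and every $i\geq0$. We also have $\dim\widehat H^j(V_l;D)\leq(|j|+1)^l\nu_{V_l}(D)$ for all $j\in\ZZ$. Taking $D=S_{\Sigma_r}$, we obtain
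\begin{equation*}
\pi_i^{\av}(M(r))\leq\kappa(C_r)(i+r+2)^\lambda\max_l\nu_{V_l}(S_{\Sigma_r})/r!.
\end{equation*}
We conclude by Lemma~\ref{FreeSubgroups}.
\end{proof}

\section{Typical simple modules are almost free}\label{Typical}
We now need an analogue of Lemma~\ref{FreeSubgroups} for a subgroup which moves a bounded number of letters, such as the subgroup generated by a transposition. The previous argument says nothing in this case. Instead, we find an idempotent on whose image the subgroup acts almost freely, and we show that this image is a fair sample of the whole module.

The first lemma adapts the usual law of large numbers behind the ergodicity of the Plancherel measure (compare~\cite{VK}).

\begin{lemm}\label{Sample}
Let $e\in\FF\Sigma_j$ be an idempotent and let $\omega=\dim(e\FF\Sigma_j)/j!$. For $j\leq R\leq r$ and any $\Sigma_R$-submodule $U\subset S_{\Sigma_r}$, we have
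\begin{equation*}
|\dim eU-\omega\dim U|\leq r!/\sqrt{\lfloor R/j\rfloor}.
\end{equation*}
\end{lemm}

\begin{proof}
Let $s=\lfloor R/j\rfloor$, and let $e_1,\dots,e_s\in\FF\Sigma_R$ be conjugates of $e$ with disjoint supports. They commute. A $\Sigma_R$-module defines a probability law on $\{0,1\}^s$, by the relative dimensions of their joint eigenspaces. For the regular module, the coordinates are independent and have mean $\omega$. This law is the $w$-average of the laws defined by the simple modules $D$. Under the law of $D$, each coordinate has mean $\xi(D)=\dim eD/\dim D$.

We apply convexity to the average of the $s$ coordinates and get
\[\sum_Dw(D)|\xi(D)-\omega|\leq1/\sqrt s.\]
The composition factors of $U$ isomorphic to $D$ have total dimension at most $w(D)\,r!$. The lemma follows.
\end{proof}

\begin{lemm}\label{Cores}
Let $a\geq1$ and $\delta>0$. There are an integer $j$, a non-zero idempotent $e\in\FF\Sigma_j$ and a central idempotent $b\in\FF\Sigma_{j+a}$ with the following properties.
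\begin{enumerate}
\item For every $\Sigma_{j+a}$-module $M$, the module $beM$ is free over the group $\Sigma_a$ of the last $a$ letters.
\item With $\omega$ as in Lemma~\ref{Sample}, we have $\dim(be\FF\Sigma_{j+a})\geq(1-\delta)\,\omega\,(j+a)!$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\mu$ be the partition with $\beta$-numbers $0,p,2p,\dots,hp$, where $h$ is large, and let $j=|\mu|$. It is a $p$-core, and its $h+1$ addable nodes all have the same residue $i$. Let $e$ be the block idempotent of $\mu$. Let $b$ be the idempotent of the block whose residue content is that of $\mu$ together with $a$ more residues $i$.

(1) The last $a$ Jucys--Murphy elements, together with $\Sigma_a$, define an action of the degenerate affine Hecke algebra on $beM$. By the choice of $b$ and $e$, each of these elements has $i$ as its only eigenvalue. By Kato's theorem~\cite[Theorem 4.3.2]{Kl}, the only simple module with this property is the one induced from the character $(i,\dots,i)$ of the polynomial subalgebra. That module is free over $\FF\Sigma_a$, and hence so is $beM$.

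(2) We lift the idempotents to characteristic zero. Let $d_\tau$ be the dimension of the Specht module of a partition $\tau$, so that $\omega=d_\mu^2/j!$. For $S\subset\{0,\dots,h\}$, let $\mu_S$ be obtained by adding $1$ to the $\beta$-numbers $up$ with $u\in S$. If $|S|=a$, then $\mu_S$ belongs to $b$, and the skew shape $\mu_S/\mu$ has $a!$ standard tableaux. Hence
\begin{equation}\label{Fraction}
\frac{\dim(be\FF\Sigma_{j+a})}{\omega\,(j+a)!}\geq a!\sum_{|S|=a}\frac{j!\,d_{\mu_S}}{(j+a)!\,d_\mu}.
\end{equation}

Set $q_u=d_{\mu_{\{u\}}}/((j+1)d_\mu)$. The branching rule gives $\sum_uq_u=1$. The Frobenius dimension formula gives
\begin{equation*}
q_u=\frac1{up+1}\prod_{v=1}^u\Bigl(1+\frac1{vp}\Bigr)\prod_{v=1}^{h-u}\Bigl(1-\frac1{vp}\Bigr)
\leq\frac{2(u+1)^{1/p-1}}{(h-u+1)^{1/p}}\leq\frac2{(h+1)^{1/p}}.
\end{equation*}
The same formula shows that the term of index $S$ in~\eqref{Fraction} is
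\begin{equation*}
\prod_{u\in S}q_u\prod_{\substack{u<v\\u,v\in S}}\frac{p^2(v-u)^2}{p^2(v-u)^2-1}\ \geq\ \prod_{u\in S}q_u.
\end{equation*}
Thus the right-hand side of~\eqref{Fraction} is at least the probability that $a$ independent samples of the law $(q_u)$ are distinct. This probability is at least $1-\binom a2\max_uq_u$, which tends to $1$ as $h\to\infty$.
\end{proof}

\begin{thm}\label{AlmostFree}
For a fixed $p$-subgroup $Q\subset\Sigma_a$, we have $\nu_Q(S_{\Sigma_r})/r!\to0$ as $r\to\infty$.
\end{thm}

\begin{proof}
Write $S=S_{\Sigma_r}$ and $\mathsf n=\sum_{g\in Q}g$. For any $Q$-module $M$, the maximal free summand has dimension $|Q|\dim\mathsf nM$.

Fix $\delta>0$ and choose $j,e,b$ by Lemma~\ref{Cores}. Let $\Sigma_a$ act on the letters $j+1,\dots,j+a$, and let $\Sigma_{r-a}\supset\Sigma_j$ act on the other letters. Then $U=\mathsf nS$ is a $\Sigma_{r-a}$-submodule of $S$, and $eU$ contains $\mathsf n\,beS$. The dimension of $beS$ only depends on the composition factors of $S$. Hence Lemma~\ref{Cores} gives
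\[|Q|\dim eU\geq\dim beS\geq(1-\delta)\,\omega\,r!.\]
By Lemma~\ref{Sample}, we have $\dim eU=\omega\dim U+o(r!)$ as $r\to\infty$. Since $\omega>0$, we obtain $\liminf|Q|\dim U/r!\geq1-\delta$. The number $\delta$ is arbitrary, so the theorem follows.
\end{proof}

\subsubsection{The excess of a perfect complex}\label{Excess}
For a perfect complex $C$ of $G$-modules, let $\sigma(C)=\sum_i\pi_i^{\av}(C)$. This is the dimension of the minimal complex of $C$ divided by $|G|$, so it is invariant under duality. The \emph{excess}
\begin{equation*}
\exc(C)=\sigma(C)-\dim H_*(C)/|G|
\end{equation*}
is non-negative and additive in direct sums.

\begin{prop}\label{InducedExcess}
For every $a$, there are numbers $\eta_a(r)\in[0,1]$, tending to $0$ as $r\to\infty$, such that
\[\exc(\Ind_{\Sigma_a}^{\Sigma_r}X)\leq\eta_a(r)\,\sigma(X)\]
for every perfect complex $X$ of $\Sigma_a$-modules.
\end{prop}

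\begin{proof}
The bound with the factor $1$ is clear. We may assume that $X$ is minimal. Let $Q$ be a Sylow subgroup of $\Sigma_a$. Since $X$ is a summand of $\Ind_Q^{\Sigma_a}X$, we have
\begin{equation*}
\exc(\Ind_{\Sigma_a}^{\Sigma_r}X)\leq\exc(\Ind_Q^{\Sigma_r}X)=\frac{\dim\Ext_Q^*(X,S_{\Sigma_r})}{r!}-\frac{\dim H_*(X)}{|Q|}.
\end{equation*}
The free part of $S_{\Sigma_r}|_Q$ has rank at most $r!/|Q|$, and $\dim\Ext^*_Q(X,\FF Q)=\dim H_*(X)$. So its contribution to the first term is at most the second term. The remaining part contributes at most $\dim X\cdot\nu_Q(S_{\Sigma_r})/r!$, where $\dim X=a!\,\sigma(X)$. We conclude by Theorem~\ref{AlmostFree}.
\end{proof}

\part*{The size of minimal models}

\section{Models in characteristic $p$}\label{Local}
We have to prove that $\exc(K(r))\to0$. We split $K$ into a tensor product, in which the non-projective contributions turn out to be summable.

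Fix $r$, and work modulo arities greater than $r$. Set $K'=\mathbf 1\oplus B^n(I)$. For $m$ prime to $p$, let $J_m=\{m,mp,mp^2,\dots\}$ and $\mathcal L_m=\bigoplus_{j\in J_m}L(j)[j+n-1]$. The next lemma is a dual form of the block decomposition of~\cite[Theorem 4.3]{LLW}. We include a short proof.

\begin{lemm}\label{Blocks}
There are subalgebras $Z_m\subset K'$, each a retract of $K'$, such that $H_*(Z_m)=\COp(\mathcal L_m)$. The product $\bigotimes_mZ_m\to K'$ is a weak equivalence.
\end{lemm}

\begin{proof}
Let $\mathrm{AH}(x)=\exp(\sum_kx^{p^k}/p^k)\in\ZZ_{(p)}[[x]]$ be the Artin--Hasse series. Choose $\zeta_1,\dots,\zeta_s\in\FF$ such that
\[\prod_i(1-\zeta_ix)\equiv\mathrm{AH}(x^m)^{-1}\mod x^{r+1}.\]
Take logarithmic derivatives. For $1\leq j\leq r$, the power sum $\sum_i\zeta_i^j$ is equal to $m$ if $j\in J_m$, and to $0$ otherwise.

Multiplication by $\zeta^j$ in arity $j$ is an algebra endomorphism of the Hopf algebra $T$ of (B3). Since $T$ is commutative, the convolution product of the endomorphisms associated to $\zeta_1,\dots,\zeta_s$ is again an algebra endomorphism. It acts on the indecomposables of arity $j$ by $\sum_i\zeta_i^j$. It is defined over a finite field, so one of its powers $\theta$ is idempotent in arities at most $r$. On indecomposables, $\theta$ is the projection onto the arities in $J_m$.

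Let $Z_m$ be the image of the idempotent $B^{n-1}(\theta)$ of $K'$. The iterated suspension is natural, so (B3) gives $H_*(Z_m)=\COp(\mathcal L_m)$. The last assertion follows from the K\"unneth formula.
\end{proof}

\subsubsection{The projective part and the remainder}\label{Remainder}
Let $W(j)$ be a maximal projective summand of $L(j)$, and set $W_m=\bigoplus_{j\in J_m}W(j)[j+n-1]$. A projective summand of a homology module is also injective, so it splits off from the complex. We obtain decompositions
\begin{equation*}
Z_m\simeq\mathbf 1\oplus W_m\oplus R_m,
\end{equation*}
in which each $R_m(j)$ is perfect.

For a set $F$ of indices, put
\[R_F=\bigotimes_{m\in F}R_m,\qquad Y_F=\bigotimes_{m\notin F}(\mathbf 1\oplus W_m).\]
Then $K'\simeq\bigoplus_FR_F\otimes Y_F$. If we forget degrees, then $Y_F(j)$ is a projective summand of $\COp(\mathcal L)(j)$, which is the associated graded object of $T(j)$. By~\S\ref{Summands}, it is a summand of $\FF\Sigma_j$.

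\begin{lemm}\label{Summable}
There are numbers $\rho_{m,j}\geq0$, independent of $r$, such that $\sigma(R_m(j))\leq\rho_{m,j}$ and $\sum_{m,j}\rho_{m,j}<\infty$.
\end{lemm}

\begin{proof}
We use the norm $\av$. Choose $t<1$ so that $u=t^{1-n}$ is smaller than the number $\rho$ of Lemma~\ref{Trivial}. Let $H_{m,\ell}(j)$ be the dual of the part of $\COp(\mathcal L_m)(j)$ spanned by products of $\ell$ generators, placed in degree $0$. Let $M(j)$ be the non-projective part of $L(j)^\vee$.

The homology of $R_m(j)^\vee$ consists of the following modules:
\begin{itemize}
\item the module $M(j)$ in degree $-j-(n-1)$, if $j\in J_m$;
\item the modules $H_{m,\ell}(j)$ in degree $-j-(n-1)\ell$, for $\ell\geq2$.
\end{itemize}
By (B1), the minimal complex of $R_m(j)^\vee$ vanishes above degree $-j-(n-1)$. We bound each of its terms by means of the filtration by homology modules. Only the degrees $i\leq(n-1)(\ell-1)$ of the resolution of $H_{m,\ell}(j)$ can contribute, and $1\leq u^\ell t^i$ in these degrees. Hence we can take
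\begin{equation*}
\rho_{m,j}=\pi(M(j))+\sum_{\ell\geq2}u^\ell\pi(H_{m,\ell}(j)),
\end{equation*}
where the first term is omitted if $j\notin J_m$. The first terms are summable by Theorem~\ref{LieThm}.

Up to sign characters, $H_{m,\ell}(j)$ is a sum of modules induced from external products of wreath powers of the modules $L(j')^\vee$, for $j'\in J_m$. Decompose the minimal resolutions of these modules into indecomposable summands $X_\alpha$. Lemma~\ref{Wreath} gives, coefficientwise in $u$,
\begin{equation*}
\sum_{\ell,j}u^\ell\pi(H_{m,\ell}(j))\leq\prod_\alpha f(uy_\alpha).
\end{equation*}
Here $y_\alpha\leq1$. Since $\dim L(j)=(j-1)!$, Theorem~\ref{LieThm} also gives
\begin{equation*}
z_m:=\sum_\alpha y_\alpha=\sum_{j\in J_m}\pi(L(j)^\vee)\leq\sum_{j\in J_m}\Bigl(\frac1j+Cc^j\Bigr)=O(1/m).
\end{equation*}
As $u<\rho$, we have $f(uy)\leq1+uy+C'y^2$ for $0\leq y\leq1$. The terms with $\ell\geq2$ therefore add up to at most
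\[\exp(uz_m+C'z_m^2)-1-uz_m=O(1/m^2).\]
This bound is summable over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $s_a$ be the coefficient of $x^a$ in $\prod_m(1+\sum_j\rho_{m,j}x^j)$. By Lemma~\ref{Summable}, these numbers do not depend on $r$, we have $\sum_as_a<\infty$, and $\sum_F\sigma(R_F(a))\leq s_a$.

By~\S\ref{Remainder}, the complex $K'(r)$ is the direct sum of the complexes induced from $R_F(a)\boxtimes Y_F(r-a)$. Moreover $Y_F(r-a)$ is a summand of the regular module, up to shifts of its components. The additivity of the excess and Proposition~\ref{InducedExcess} give
\begin{equation*}
\sigma(K(r))-1=\exc(K'(r))\leq\sum_{a\leq r}\sum_F\exc\bigl(\Ind_{\Sigma_a}^{\Sigma_r}R_F(a)\bigr)\leq\sum_{a\leq r}s_a\,\eta_a(r).
\end{equation*}
The right-hand side tends to $0$ by dominated convergence.

It remains to descend from $\FF$ to $\ZZ_{(p)}$. The ring $\ZZ_{(p)}\Sigma_r$ is semiperfect, because $\mathbb Q$ is a splitting field for $\Sigma_r$ (see~\cite[\S\S6, 30]{CR}). Over this ring, $K(r)$ is therefore the sum of a contractible complex and a complex $N(r)$ whose differential takes values in the radical. The complex $N(r)\otimes\FF$ is still minimal, so $\size N(r)=\sigma(K(r))$. By Proposition~\ref{Recognition}, the complexes $N(r)$ form a model, and so do their extensions of scalars.
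\end{proof}

\section{Models over the integers}\label{Integral}
Over $\ZZ$, the average over simple modules must be replaced by a maximum, taken over all primes.

\begin{lemm}\label{Uniform}
There is a function $g(r)=e^{o(r)}$ such that $\pi_i^{\mx}(K(r)^\vee\otimes\overline{\FF}_p)\leq g(r)$ for all $p$ and $i$.
\end{lemm}

\begin{proof}
Fix $x,t<1$. Let $H(r)$ be the total homology of $K(r)^\vee\otimes\overline\FF_p$, placed in degree $0$. Split the term of degree $i$ of the minimal resolution of $L(j)^\vee$ into at most $1+\pi_i^{\mx}(L(j)^\vee)$ summands of norm at most $1$. By (B3) and Lemmas~\ref{Wreath} and~\ref{Trivial}, we have
\begin{equation*}
\sum_rx^r\pi^{\mx}(H(r))\leq\exp\Bigl(C\sum_jx^j\bigl(\pi^{\mx}(L(j)^\vee)+(1-t)^{-1}\bigr)\Bigr).
\end{equation*}
By Theorem~\ref{LieThm}, the right-hand side is bounded by a constant $C(x,t)$ independent of $p$. The complex $K(r)^\vee$ has length less than $nr$. So the filtration by homology modules bounds each of its numbers $\pi_i^{\mx}$ by $C(x,t)x^{-r}t^{-nr}$. Since $x$ and $t$ can be taken arbitrarily close to $1$, the lemma follows.
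\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $r\geq2$, and shift $C=K(r)^\vee$ so that it lies in degrees $0,\dots,d$, where $d<nr$. We build a free complex $P\to C$ degree by degree, with $f_i$ generators in degree $i$.

Suppose that the cone $C'$ of $P_{<i}\to C$ has no homology below degree $i$. For every prime $p$ and every simple $\FF_p\Sigma_r$-module $D$, Lemma~\ref{Uniform} gives
\begin{equation*}
\dim\Hom(H_i(C'),D)=\dim\Ext^i(C',D)\leq(g(r)+f_{i-1})\dim D.
\end{equation*}
Hence each $p$-adic completion of $H_i(C')$ is generated by $\lceil g(r)\rceil+f_{i-1}$ elements. By Swan's local-global theorem (see~\cite[Lecture 7]{Gr}), one more element suffices to generate $H_i(C')$ over $\ZZ\Sigma_r$. We can thus kill this module with $f_i\leq f_{i-1}+g(r)+2$ generators.

After degree $d$, the only remaining homology of the cone is a projective submodule of $P_d$. We take it as $P_{d+1}$. The resulting complex $P$ is homotopy equivalent to $C$ and has size at most $(d+2)^2(g(r)+2)$. Its dual, shifted back, lies in degrees at least $r-2\geq0$. Proposition~\ref{Recognition} now gives a model of size $e^{o(r)}$.

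Conversely, let $N$ be any model over $\ZZ$. A finitely generated projective $\ZZ\Sigma_r$-module becomes free modulo $2$ \cite{Sw}. Hence
\begin{equation*}
\size N(r)=\dim\bigl(N(r)\otimes_{\Sigma_r}\FF_2\bigr)\geq\dim H_*\bigl(K(r)\otimes_{\Sigma_r}\FF_2\bigr).
\end{equation*}
The last module is the weight $r$ part of the homology of $B^n(A)$, where $A$ is a trivial $\FF_2$-algebra on one generator. Here $B(A)$ is a divided power algebra, that is, an exterior algebra on generators of weights $1,2,4,\dots$. For $n\geq2$, Cartan's computation~\cite{Ca} shows that $H_*(B^n(A))$ contains a divided power algebra with one generator in each of these weights. The weight $r$ part of this algebra has as many basis elements as there are partitions of $r$ into powers of $2$. The logarithm of this number is asymptotic to $(\log r)^2/(2\log2)$ \cite{Ma}.
\end{proof}

\part*{Afterword: the infinite bar complex and open questions}

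For $n=\infty$, the complex $\Sigma^{-\infty}B^\infty(I)(r)$ is a projective resolution of $L(r)[r-1]$ \cite[\S9.7]{F}, and the arguments of~\S\ref{Construction} apply without change. Theorem~\ref{LieThm} then describes the minimal model $N$ for $\Gamma$-homology in characteristic $p$. For each fixed $t<1$, there is $c<1$ such that
\begin{equation*}
\sum_{i\geq0}t^i\dim N(r)_{r-1+i}=(r-1)!\,\bigl(1+O(c^r)\bigr).
\end{equation*}

Two questions remain open. First, we have not determined the rate of convergence in Theorem~\ref{ThmA}, where $n$ and $p$ are fixed. Our proof makes it depend on the rate in Theorem~\ref{AlmostFree}. Second, Theorem~\ref{ThmB} shows that Theorem~\ref{ThmA} fails over $\ZZ$, but it does not give the exact order of growth there. We do not know whether a model of quasi-polynomial size exists over the integers.

\end{document}
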